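\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{example*}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QP}{\mathbb{Q}_+}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tst}{\mathsf{tst}}
\newcommand{\asgn}{\mathsf{asgn}}
\newcommand{\F}{\mathsf{FEAS}}
\newcommand{\QF}{\mathsf{QFEAS}}
\newcommand{\Rej}{\mathsf{Rej}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\Grow}{\mathsf{Grow}}
\newcommand{\act}{\mathit{act}}
\newcommand{\view}{\mathit{view}}
\newcommand{\lasso}{\mathit{lasso}}
\newcommand{\clen}{\mathit{clen}}
\newcommand{\ex}{\mathit{exp}}
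\newcommand{\Ts}{T_{\mathit{synt}}}

\title{A Short Solution to Register-bounded Synthesis\\ over Discrete Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Register-bounded synthesis asks for a transducer with a given number of
registers whose behaviours are all accepted by a given universal register
automaton. Exibard, Filiot and Khalimov showed that the problem is decidable
over every $\omega$-regularly approximable data domain, and in particular over
$(\N,<)$. The approximability of $(\N,<)$ is the hard step, and they import it
from a separate study of chains in constraint sequences. We give a short
self-contained proof of the whole result, with its complexity bounds. Our
approximation asks for a run over the nonnegative rationals with an infinite
subsequence along which the low registers stay fixed and the others grow. On a
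lasso-shaped word, such a run yields a run over $\N$: rename the values of a
finite prefix to powers of two, and iterate one increasing map. The same
argument covers integers, tuples, and strings with the prefix relation.
\end{abstract}

\section{Introduction}

\paragraph{Register-bounded synthesis.}
A reactive system answers an infinite stream of inputs, one at a time. When the
inputs come from an infinite data domain, the system can be modelled by a
register transducer and its specification by a universal register automaton
(URA). Whether some transducer meets the specification is undecidable, even if
data are only compared for equality~\cite{EFR21}. This motivates
\emph{register-bounded} synthesis~\cite{KMB18}, where the number of registers
of the transducer is given but its number of states is not.

\paragraph{Discrete orders.}
The usual method forgets the data and keeps the sequence of tests and
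assignments, called an action word. Over $(\N,<)$, the action words that can be
executed do not form an $\omega$-regular language. Exibard, Filiot and
Khalimov~\cite{EFK22} observed that an $\omega$-regular superset is enough,
provided it adds no word of the form $uv^\omega$. They call a domain with such
supersets \emph{regapprox}. Their main theorem~\cite[Theorem~4]{EFK22} solves
register-bounded synthesis over regapprox domains, and their principal
application~\cite[Theorem~5]{EFK22} is to $(\N,<)$. That $(\N,<)$ is regapprox
is quoted there from~\cite{EFK21}.

\paragraph{Contributions.}
We prove both theorems, including the construction of a transducer and the
complexity bounds, from classical facts about finite alphabets. No result on
register automata or constraint sequences is assumed. For the generic theorem
we keep the lasso argument of~\cite{EFK22}, but apply it to a single language
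of errors. One lemma and one product then replace their two intermediate
specifications, three lemmas and six-step automaton construction. The main
simplification is in the treatment of $(\N,<)$.

\paragraph{Technical contributions.}
For two valuations that order the registers in the same way, write
$\mu\sqsubseteq\nu$ if, from $\mu$ to $\nu$, the values up to some threshold
are unchanged and all others strictly increase. We show:
\begin{quote}\centering
\emph{The words having a run over $\QP$ with an infinite
$\sqsubseteq$-increasing subsequence form a regular approximation for $(\N,<)$.}
\end{quote}
Every run over $\N$ has such a subsequence, by the pigeonhole principle. The
condition is $\omega$-regular, because a second copy of the registers can check
it by comparisons. Exactness on lassos comes down to one inequality: if $a,b,c$
are powers of two and $a,b<c$, then $a+b\le c$. We never need to characterise
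the executable words, or to follow chains of inequalities through a run.

\paragraph{Related works.}
Approximations that are exact on lassos go back to Demri and
D'Souza~\cite{DD07}, who forbid certain infinite chains of inequalities. The
proof in~\cite{EFK21} characterises satisfiability in $\N$ by chains that move
in both directions in time, passes to one-way chains by a Ramsey argument, and
then specialises to lassos. Later work on games and on trees also relies on
chains~\cite{BP22,DQ25}.

Our proof is closest to the loop analyses developed for emptiness
problems~\cite{ST11,KW15,EFLR22}. The relation $\sqsubseteq$ is not new. It is
the \emph{noncontracting} condition of Kartzow and Weidner~\cite{KW15},
restricted to one branch of their tree, and it corresponds to
\emph{property~$\star$} of Exibard, Filiot, Lhote and
Reynier~\cite[Property~4.7]{EFLR22}. The plan of widening the gaps of a loop
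and then iterating it is theirs too; in~\cite[Proposition~18]{KW15} the gaps
are repaired by repeated insertions. What we add is the use of $\sqsubseteq$,
through its transitivity, as a B\"uchi condition defining the approximation,
and a renaming that repairs all gaps at once. Exponential spacing also occurs
in~\cite{EFK21}, where it leaves room for later values. For strings we use the
encoding of Demri and Deters~\cite{DD16}, as~\cite{EFK22} does, and a passage
between finite and infinite alphabets as in~\cite{KW15}.

\section{Synthesis Problem}

We use the model of~\cite{EFK22}. Let $\N=\{0,1,\dots\}$, and let $\QP$ be the
set of nonnegative rationals. We write $\ex(t_1,\dots,t_j)$ for a bound of the
form $2^{p(t_1,\dots,t_j)}$ with $p$ a polynomial.

\paragraph{Data domains and action words.}
A \emph{data domain} $\D$ is a countably infinite set with finitely many
predicates, equality among them, and finitely many constants, one of which is
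the initial value $c_0$. Let $R$ be a finite set of \emph{registers}. A
\emph{test} is a conjunction of distinct literals whose arguments are
registers, constants, or the symbol $\star$ for the value being read. It is
\emph{maximal} if it contains exactly one of $\alpha$ and $\neg\alpha$ for each
atom $\alpha$. An \emph{action} $(\tst,\asgn)$ consists of a test and a set
$\asgn\subseteq R$. There are $\ex(|R|)$ actions.

An \emph{action word} $(\tst_0,\asgn_0)(\tst_1,\asgn_1)\dots$ processes a data
word $d_0d_1\dots$ as follows. All registers start at $c_0$. Step $i$ evaluates
$\tst_i$ with $\star=d_i$, then writes $d_i$ into the registers of $\asgn_i$.
The two words are \emph{compatible} if all tests succeed. An action word is
\emph{feasible} if some data word is compatible with it, and $\F_R$ is the set
of feasible action words over $R$.

\paragraph{Register automata.}
A URA $S$ has $n$ states, one of them initial, a set $R_S$ of $r$ registers,
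transitions labelled by actions over $R_S$, and a priority in $\{1,\dots,c\}$
for each state. An infinite path from the initial state is \emph{rejecting} if
the largest priority it sees infinitely often is odd. The language $L(S)$
consists of the data words that are compatible with the label of no rejecting
path.

\paragraph{Register transducers.}
Let $R_k$ be a set of $k\ge1$ registers, disjoint from $R_S$. Let $I$ be the set
of maximal tests over $R_k$, and let $O=2^{R_k}\times R_k$. A
\emph{$k$-register transducer} $T$ is a finite Mealy machine with inputs $I$ and
outputs $O$. Its language as a Mealy machine is written
$L(\Ts)\subseteq(I\times O)^\omega$. On a data value, $T$ reads the unique
maximal test $\tau$ that holds and answers some $(A,z)$. It stores the value in
the registers of $A$, then outputs the content of $z$. (Transitions on
unsatisfiable tests are never used.) Thus its set $L(T)$ of interleaved
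input-output words consists of the data words compatible with
\begin{equation}\label{eq:trans}
(\tau_0,A_0)\,(\star=z_0,\emptyset)\,(\tau_1,A_1)\,(\star=z_1,\emptyset)\dots
\end{equation}
for some $(\tau_0,A_0,z_0)(\tau_1,A_1,z_1)\ldots\in L(\Ts)$.

\paragraph{Synthesis problem.}
We say that $T$ \emph{realises} $S$ if $L(T)\subseteq L(S)$. For a fixed domain,
\emph{register-bounded synthesis} takes $S$ and $k$ and asks whether some
$k$-register transducer realises $S$.

\paragraph{Classical tools.}
A \emph{lasso} is a word $uv^\omega$ with $v$ nonempty, and $\lasso$ is the set
of lassos. B\"uchi automata are nondeterministic and may have several initial
states. Besides the usual product constructions, the upper bounds use three
facts.
\begin{itemize}
\item[(F1)] Every nonempty $\omega$-regular language contains a
lasso~\cite{GTW02}.
\item[(F2)] A B\"uchi automaton with $M$ states has an equivalent deterministic
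parity automaton with $\ex(M)$ states and $O(M)$ priorities, computable in time
polynomial in $\ex(M)$ and the size of the alphabet~\cite{Pit06}.
\item[(F3)] In a parity game of size $s$ with $p$ priorities, one player has a
positional winning strategy. The winner and the strategy are computable in time
$s^{O(p)}$~\cite{GTW02}.
\end{itemize}

\section{Decidable Synthesis from Regular Approximations}

A domain is \emph{regapprox}~\cite{EFK22} if, given $R$, one can construct a
B\"uchi automaton whose language $\QF_R$ satisfies
\[
\QF_R\cap\lasso\ \subseteq\ \F_R\ \subseteq\ \QF_R .
\]
We first solve synthesis over such domains, then show that $(\N,<,0)$ is one.

\subsection{The Generic Result}

Fix a regapprox domain, a URA $S$ and a bound $k$, and let $R=R_S\uplus R_k$. A
\emph{round} is a tuple $e=(\tau,A,z,t,t')$, where $(\tau,A,z)\in I\times O$ and
$t,t'$ are transitions of $S$. If their labels are $(\tst,\asgn)$ and
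$(\tst',\asgn')$, put
\[
\view(e)=(\tau,A,z),\qquad
\act(e)=\big(\tau\wedge\tst,\ A\cup\asgn\big)\,
        \big((\star=z)\wedge\tst',\ \asgn'\big).
\]
Extend both maps to sequences of rounds by concatenation. Let $\Rej$ be the set
of sequences whose transitions $t_0t_0't_1t_1'\dots$ form a rejecting path of
$S$. The language of errors is
\[
\Err=\{\view(\bar e)\mid \bar e\in\Rej\text{ and }\act(\bar e)\in\QF_R\}.
\]

\begin{lemma}\label{lem:err}
A $k$-register transducer $T$ realises $S$ iff $L(\Ts)\cap\Err=\emptyset$.
\end{lemma}

\begin{proof}
Let $E_T=\{\bar e\in\Rej\mid\view(\bar e)\in L(\Ts)\}$. Since $R_S$ and $R_k$
are disjoint, a data word is compatible with $\act(\bar e)$ iff it is compatible
both with the word~\eqref{eq:trans} given by $\view(\bar e)$ and with the label
of the path in $\bar e$. So $T$ fails to realise $S$ iff $E_T$ meets
$\act^{-1}(\F_R)$. By definition, $L(\Ts)$ meets $\Err$ iff $E_T$ meets
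$\act^{-1}(\QF_R)$.

The first condition implies the second, as $\F_R\subseteq\QF_R$. Conversely,
$E_T\cap\act^{-1}(\QF_R)$ is $\omega$-regular, because $T$ has finitely many
states. If it is nonempty, it contains a lasso $\bar e$ by (F1), and then
$\act(\bar e)\in\QF_R\cap\lasso\subseteq\F_R$.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $\D$ be regapprox. Suppose that, for $|R|=k+r$, a B\"uchi automaton for
$\QF_R$ with $N$ states can be constructed in time $f(k+r)$. Then:
\begin{itemize}
\item for a URA with $n$ states, $c$ priorities and $r$ registers, and a bound
$k$, register-bounded synthesis is decidable in time $\ex(k,r,N,n,c)+f(k+r)$;
\item on positive instances, a realising transducer is constructed within the
same time;
\item for fixed $k$ and $r$, the problem is \textsc{ExpTime}-complete.
\end{itemize}
\end{theorem}

This implies the bound $\ex(\ex(k,r),N,n,c)+f(k+r)$ stated in~\cite{EFK22}.

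\begin{proof}
The language $\Rej$ has a B\"uchi automaton with $O(nc)$ states. It follows the
path, guesses an odd priority and a moment after which no larger one occurs,
and checks that this priority recurs. The language $\act^{-1}(\QF_R)$ has one
with $2N$ states, which takes two steps at a time and records whether it met an
accepting state. Intersect the two automata and replace each label $e$ by
$\view(e)$. The result recognises $\Err$ and has $M=O(Nnc)$ states. There are at
most $n^4\ex(k,r)$ rounds, so it is built within the stated time.

Determinise it by (F2), and play the following game on its states. The
environment picks a letter of $I$, the system picks a letter of $O$, and the
automaton reads the pair. The system wins if the resulting run is not
accepting. A Mealy machine that avoids $\Err$ is a winning strategy, and a
positional winning strategy is a Mealy machine that avoids $\Err$. By
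Lemma~\ref{lem:err}, solving the game decides the instance and yields a
transducer when there is one. This parity game has size $\ex(M,k)$ and $O(M)$
priorities, so (F3) solves it in time $\ex(M,k)$.

For fixed $k$ and $r$, both $N$ and $f(k+r)$ are constants, so the problem is in
\textsc{ExpTime}. Hardness is inherited from synthesis without data; see
Appendix~\ref{app:hard}.
\end{proof}

\subsection{The Data Domain $(\N,<,0)$}\label{sec:N}

The form of tests and assignments plays no role here, so we allow arbitrary
order constraints. A \emph{constraint system} has a finite alphabet, a set $X$
of $m\ge1$ variables, and a formula $\varphi_a$ for each letter $a$. This formula
is a Boolean combination of comparisons ($<$ and $=$) between variables $x$,
their primed copies $x'$, and $0$.

A \emph{valuation} is a map $\mu\colon X\to\QP$, extended by $\mu(0)=0$. We write
$\mu\xrightarrow{a}\nu$ if $\varphi_a$ holds when each $x$ is read as $\mu(x)$
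and each $x'$ as $\nu(x)$. A \emph{solution} of a word $a_0a_1\dots$ is a
sequence $\nu_0\xrightarrow{a_0}\nu_1\xrightarrow{a_1}\cdots$ where $\nu_0$ is
identically zero. Let $\Sat$ be the set of words that have a solution with all
values in $\N$.

The \emph{type} of a tuple of valuations is the outcome of all comparisons among
their values and $0$. Applying a strictly increasing map that fixes $0$ to all
values preserves types, hence preserves the relations $\xrightarrow{a}$.

\begin{definition*}
Write $\mu\sqsubseteq\nu$ if $\mu$ and $\nu$ have the same type and there is a
\emph{threshold} $\theta\ge0$ such that, for all $x\in X$,
\[
\nu(x)=\mu(x)\ \text{ if }\mu(x)\le\theta,\qquad\qquad
\nu(x)>\mu(x)\ \text{ if }\mu(x)>\theta .
\]
Let $\Grow$ be the set of words that have a solution with an infinite
subsequence $\nu_{i_0}\sqsubseteq\nu_{i_1}\sqsubseteq\cdots$.
\end{definition*}

The threshold can always be taken among $0$ and the values of $\mu$. So whether
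$\mu\sqsubseteq\nu$ depends only on the type of the pair $(\mu,\nu)$. The
relation is reflexive: take $\theta$ large. It is also transitive. Indeed, if
$\mu\sqsubseteq\nu\sqsubseteq\xi$ with thresholds $\theta$ and $\theta'$, then
$\mu(x)\le\nu(x)\le\xi(x)$, with equality throughout iff
$\mu(x)\le\min(\theta,\theta')$.

The next three lemmas show that $\Grow$ is a regular approximation of $\Sat$.

\begin{lemma}\label{lem:over}
$\Sat\subseteq\Grow$.
\end{lemma}

\begin{proof}
Take a solution in $\N$, and keep infinitely many valuations of one type. Every
infinite sequence in $\N$ has a constant or a strictly increasing subsequence.
After one extraction per variable, each variable is therefore constant or
strictly increasing. Let $\theta$ be the largest of $0$ and the constant values.
Drop finitely many valuations so that all increasing variables exceed $\theta$.
What remains is $\sqsubseteq$-increasing, with threshold $\theta$.
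\end{proof}

\begin{lemma}\label{lem:lasso}
$\Grow\cap\lasso\subseteq\Sat$.
\end{lemma}

\begin{proof}
Let $w=a_0a_1\ldots=uv^\omega$, and let $\nu_0\nu_1\dots$ be a solution with an
infinite $\sqsubseteq$-increasing subsequence. Pick two positions $i<j$ of that
subsequence that are at least $|u|$ and congruent modulo $|v|$. Then
\[
w=a_0\dots a_{i-1}\,(a_i\dots a_{j-1})^\omega ,
\]
and $\nu_i\sqsubseteq\nu_j$ by transitivity. Keep only $\nu_0,\dots,\nu_j$, and
\emph{rename the $\ell$-th smallest positive value occurring in them to
$2^\ell$}, for every $\ell$. This preserves types, hence all the steps and the
relation $\nu_i\sqsubseteq\nu_j$. From now on we use the renamed valuations.

Put $\mu=\nu_i$ and $\nu=\nu_j$, let $\theta$ be a threshold for them, and let
$\Delta(x)=\nu(x)-\mu(x)\ge0$. We claim that, for $x,y\in X\cup\{0\}$,
\begin{equation}\label{eq:mono}
\mu(x)\le\mu(y)\quad\Longrightarrow\quad\Delta(x)\le\Delta(y).
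\end{equation}
If $\mu(x)=\mu(y)$, then $\nu(x)=\nu(y)$ because the types agree, so
$\Delta(x)=\Delta(y)$. If $\mu(y)\le\theta$, then $\Delta(x)=\Delta(y)=0$. In the
remaining case, $\nu(x)<\nu(y)$ and $\mu(y)<\nu(y)$. All values are $0$ or powers
of two, so both $\nu(x)$ and $\mu(y)$ are at most $\nu(y)/2$. Hence
$\Delta(x)\le\nu(x)\le\nu(y)-\mu(y)=\Delta(y)$, which proves the claim.

Define $g\colon\N\to\N$ by
\[
g(s)=s+\max\{\Delta(x)\mid x\in X\cup\{0\},\ \mu(x)\le s\}.
\]
The maximum is nondecreasing in $s$, so $g$ is strictly increasing.
By~\eqref{eq:mono}, $g(\mu(y))=\mu(y)+\Delta(y)=\nu(y)$ for all
$y\in X\cup\{0\}$. That is, $g(0)=0$ and $g\circ\mu=\nu$. For each $\ell\ge0$,
applying the iterate $g^\ell$ to $\nu_i,\dots,\nu_j$ therefore gives steps that
read $a_i\dots a_{j-1}$ and lead from $g^\ell\circ\mu$ to $g^{\ell+1}\circ\mu$.
Joining these blocks end to end after $\nu_0,\dots,\nu_i$ gives a solution of $w$
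in $\N$.
\end{proof}

\begin{example*}
Suppose one step leads from $\mu=(1,5)$ to $\nu=(4,6)$. Then
$\mu\sqsubseteq\nu$, but the gap between the two variables shrinks, so no
strictly increasing map of $\N$ sends $\mu$ to $\nu$. After renaming, the step
leads from $(2,8)$ to $(4,16)$. Iterating $g$ continues it with $(6,24)$,
$(8,32)$, $(16,40)$, and so on. In contrast, if a word forces $x$ to increase
forever below a fixed $y$, then no threshold exists, and the word is not in
$\Grow$.
\end{example*}

\begin{lemma}\label{lem:regular}
$\Grow$ is recognised by a B\"uchi automaton with at most $(2m+1)^{2m}$ states.
It can be constructed in time $\ex(m)$ times a polynomial in the size of the
constraint system.
\end{lemma}

\begin{proof}
Consider first the infinite B\"uchi automaton whose states are the pairs
$(\sigma,\nu)$ of valuations. A state is initial if $\nu$ is identically zero,
and accepting if $\sigma=\nu$. There is an $a$-transition from $(\sigma,\nu)$ to
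$(\sigma',\nu')$ iff
\[
\sigma\sqsubseteq\sigma'\qquad\text{and}\qquad\nu\xrightarrow{a}\nu'.
\]
This automaton recognises $\Grow$. In an accepting run, the second components
form a solution, and those at accepting positions are $\sqsubseteq$-increasing by
transitivity. Conversely, given a solution with an increasing subsequence, let
$\sigma_i$ be the first term of the subsequence at a position $\ge i$. As
$\sqsubseteq$ is reflexive, $(\sigma_i,\nu_i)_{i\ge0}$ is an accepting run.

Now merge the states of equal type, keeping a transition between two types
whenever it exists between some representatives. Being initial or accepting
depends only on the type, so accepting runs project to accepting runs. They also
lift, one step at a time. Indeed, let $p\xrightarrow{a}p'$ be a transition of the
infinite automaton, and let $q$ have the type of $p$. Piecewise linear
interpolation gives an increasing bijection $h$ of $\QP$ with $h(p)=q$. Then
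$q\xrightarrow{a}h(p')$, and $h(p')$ has the type of $p'$. So the merged
automaton also recognises $\Grow$.

Replacing positive values by their ranks shows that each state has a
representative in $\{0,\dots,2m\}^{2m}$, and each transition has one in
$\{0,\dots,4m\}^{4m}$. Enumerating these tuples constructs the automaton.
\end{proof}

\begin{theorem}\label{thm:N}
The domain $(\N,<,0)$ is regapprox. Register-bounded synthesis over it is
solvable in time $\ex(\ex(k,r),n,c)$, including the construction of a transducer.
For fixed $k$ and $r$, it is \textsc{ExpTime}-complete.
\end{theorem}

\begin{proof}
Given $R$, take the actions as letters and $X=R\cup\{\star\}$ as variables. For
$a=(\tst,\asgn)$, let
\[
\varphi_a\;=\;\tst[\star:=\star']\ \wedge\bigwedge_{x\in\asgn}x'=\star'\
\wedge\bigwedge_{x\in R\setminus\asgn}x'=x .
\]
Here $\star'$ is the value being read, so $\Sat=\F_R$. By
Lemmas~\ref{lem:over}--\ref{lem:regular}, we can take $\QF_R=\Grow$. Apply
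Theorem~\ref{thm:generic}, with both $N$ and $f(k+r)$ bounded by $\ex(k,r)$.
\end{proof}

\section{Other Discrete Data Domains}

In~\cite{EFK22}, further domains are reached through a general notion of
reducibility by rational relations. We do not revisit that notion, because
Section~\ref{sec:N} applies directly to the domains below. The proof of
Theorem~\ref{thm:N} only needs a constraint system with $\Sat=\F_R$ that has
polynomially many variables in $|R|$ and is computable in time $\ex(|R|)$.

\subsection{Integers and Tuples}

\begin{corollary}
Theorem~\ref{thm:N} holds for $(\Z,<,0)$. For fixed $d$, it holds for $\N^d$ and
$\Z^d$ with the component-wise order and the constant $(0,\dots,0)$.
\end{corollary}

\begin{proof}
Start from the formulas $\varphi_a$ above. As in~\cite{EFK22}, represent an
integer $x$ by $x_+=\max(x,0)$ and $x_-=\max(-x,0)$, and require
$x_+'=0\vee x_-'=0$ for every variable at every step. Equality is
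component-wise, and $x<y$ becomes $x_+<y_+\vee y_-<x_-$. For tuples, take $d$
copies of each variable; a comparison of tuples is a Boolean combination of
comparisons of components. In each case the solutions in $\N$ are exactly the
encodings of executions, so $\Sat=\F_R$.
\end{proof}

\subsection{Strings with the Prefix Relation}

\begin{corollary}
Theorem~\ref{thm:N} holds for $(\Sigma^*,\prec,\epsilon)$, where $\Sigma$ is
finite, $|\Sigma|\ge2$, and $\prec$ is the prefix relation.
\end{corollary}

\begin{proof}
The structures $\Sigma^*$ and $\N^*$ embed into each other: rename the letters in
one direction, and use the prefix code $i\mapsto a^ib$ in the other. So they have
the same feasible action words, and we work in $\N^*$. Let $\clen(u,v)$ be the
length of the longest common prefix of $u$ and $v$.

Take variables $\pi_{xy}=\pi_{yx}$ for $x,y\in R$, and $\lambda_x$ for
$x\in R\cup\{\star\}$. For $x,y\in Y=R\cup\{\star,\epsilon\}$, define a term
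$p(x,y)=p(y,x)$ that stands for their $\clen$. It is $0$ if either argument is
$\epsilon$. Otherwise $p(x,y)=\pi_{xy}$ for $x,y\in R$, and
$p(x,\star)=\lambda'_x$. The formula for an action $(\tst,\asgn)$ states that:
\begin{enumerate}
\item[(a)] $p(x,z)\ge\min(p(x,y),p(y,z))$ for all $x,y,z\in Y$;
\item[(b)] $\tst$ holds, once written as a Boolean combination of statements
``$x$ is a prefix of, or equal to, $y$'', each read as $p(x,y)=p(x,x)$;
\item[(c)] $\pi'_{xy}=p(\hat x,\hat y)$ for $x,y\in R$, where $\hat x=\star$ if
$x\in\asgn$ and $\hat x=x$ otherwise.
\end{enumerate}
The true values of $\clen$ along an execution satisfy (a)--(c), so
$\F_R\subseteq\Sat$.

Conversely, take a solution in $\N$. We choose the input strings one by one. The
invariant is that the register contents $u_x$, together with
$u_\epsilon=\epsilon$, satisfy $\clen(u_x,u_y)=p(x,y)$. It holds initially. At a
given step, pick $z\in R\cup\{\epsilon\}$ maximising $h=p(z,\star)$. By (a),
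$h\le p(z,z)=|u_z|$ and $h\le p(\star,\star)$. Let the input $w$ be the first $h$
letters of $u_z$, padded to length $p(\star,\star)$ with a letter that occurs in
no register. For $x\in R\cup\{\epsilon\}$,
\[
\clen(u_x,w)=\min(p(x,z),h)=p(x,\star).
\]
In the second equality, $\le$ is an instance of (a). For $\ge$, we have
$h\ge p(x,\star)$ by the choice of $z$, and then (a) gives
$p(x,z)\ge\min(p(x,\star),h)=p(x,\star)$. So $w$ passes the test by (b), and the
invariant is kept by (c). Hence $\Sat\subseteq\F_R$.
\end{proof}

\section{Conclusion}

Register-bounded synthesis over $(\N,<)$ follows from classical
$\omega$-regular games and two elementary properties of natural numbers. Every
infinite sequence has a constant or strictly increasing subsequence, and a power
of two is at least the sum of any two smaller ones. Like the original proof,
ours uses that transducers have finitely many states, since this is what
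produces a lasso in Lemma~\ref{lem:err}. It says nothing about infinite-state
transducers. It would also be interesting to know whether the renaming argument
can replace the analysis of chains for constraints on infinite
trees~\cite{DQ25}.

\appendix

\section{The Lower Bound in Theorem~\ref{thm:generic}}\label{app:hard}

\paragraph{Without data.}
It is folklore that realisability by a Mealy machine is \textsc{ExpTime}-hard
for universal co-B\"uchi automata that alternately read an input bit and an
output bit. We recall the reduction. By~\cite{CKS81}, every \textsc{ExpTime}
language is decided by an alternating polynomial-space machine. We may assume
that all its computations halt and that each configuration has two successors,
a halting configuration being its own successor.

Require the output to be a sequence of binary-coded configurations of a fixed
polynomial length, each followed by a bit, such that:
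\begin{itemize}
\item the first configuration is the initial one, and none is rejecting;
\item each bit names the successor that comes next;
\item after a universal configuration, the bit equals the current input bit.
\end{itemize}
This is realisable iff the machine accepts. A nondeterministic automaton of
polynomial size detects violations, since it only has to count positions within
a configuration and remember three adjacent cells and a few bits. Its dual is
the required universal automaton $U$.

\paragraph{With data.}
Fix any domain, any $k\ge1$ and any $r\ge0$. Read $c_0$ as the bit $0$ and every
other value as the bit $1$. The URA $S$ ignores its registers and reads blocks of
four values (input, output, input, output), with bits $b,o',b',o$. If $b'=b$, it
has no continuation, so the word is accepted. Otherwise it simulates $U$ on
$b,o$. Its size is linear in that of $U$.

A Mealy machine realising $U$ gives a transducer realising $S$ that uses a single
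register and always outputs it. The transducer stores the first input of each
block. It stores the second iff the machine's answer to $b$ differs from $b$.

Conversely, let a $k$-register transducer realise $S$, and fix $d\ne c_0$. Feed it
the inputs $c_0,d$ for the bit $0$ and $d,c_0$ for the bit $1$, and answer with
the bit of its second output. Its registers only ever hold $c_0$ or $d$, so this
defines a finite Mealy machine, and that machine realises $U$. \qed

\end{document}
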